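\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathcal D}
\newcommand{\CR}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Periodic Dirac operators without uniform ellipticity]{Absence of eigenvalues for two-dimensional periodic Dirac operators without uniform ellipticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the generalized two-dimensional periodic Dirac operator with a measurable real matrix $h$ of leading coefficients, $\det h>0$, and a complex matrix potential $V$. It is shown to have no eigenvalues as soon as $(1+|h|^2+|V|^2)/\det h$ is locally integrable. Bounded coefficients, uniform ellipticity and relative boundedness of $V$ are not required, and the integrability condition is sharp. For uniformly elliptic $2\times2$ systems with arbitrary Hermitian leading coefficients of class $L^\infty\cap H^{s,p}$, eigenvalues are excluded if and only if $s\ge1/2$ and $sp\ge2$.
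\end{abstract}

\maketitle

\section*{Introduction}

Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices, and let $D_j=-i\partial_j$. We are concerned with the operator
\begin{equation}\label{op}
\D+V=\sum_{j=1}^2(h_{j1}\sigma_1+h_{j2}\sigma_2)D_j+V
\end{equation}
on $\C^2$-valued functions in the plane. The real matrix $h=(h_{jl})$ and the complex $2\times2$ matrix $V$ are measurable and periodic with respect to a common lattice, whose cell is denoted by $K$. We write $|\cdot|$ for the Hilbert--Schmidt norm.

Danilov \cite[Theorem 0.1]{D06} proved that \eqref{op}, with domain $H^1(\R^2;\C^2)$, has no eigenvalues under three hypotheses: $h$ is bounded, $\det h\ge\eps>0$, and $V$ has zero bound relative to the free Dirac operator. Our main result replaces the three by one integrability condition. Put
$$
\rho=(\det h)^{-1},\qquad L^2_\rho=L^2(\R^2,\rho\,dx;\C^2).
$$

\begin{theorem}\label{main}
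Suppose that $\det h>0$ a.e.\ and
\begin{equation}\label{cond}
\int_K\frac{1+|h|^2+|V|^2}{\det h}\,dx<\infty .
\end{equation}
Then the following holds for every $\lambda\in\C$.

{\rm(i)} If $\psi\in H^1(\R^2;\C^2)$ and $(\D+V)\psi=\lambda\psi$ a.e., then $\psi=0$.

{\rm(ii)} If $\varphi_j\in H^1(\R^2;\C^2)$, $\varphi_j\to\psi$ in $L^2_\rho$, and $(\D+V-\lambda)\varphi_j\to0$ in $L^2_\rho$, then $\psi=0$.
\end{theorem}

The measure $\rho\,dx$ is the area element of the metric $(hh^T)^{-1}$ associated with $\D$. Condition \eqref{cond} holds exactly when $C_0^\infty\subset L^2_\rho$ and $(\D+V)C_0^\infty\subset L^2_\rho$, as one sees by testing on locally affine functions. So it asks only that the operator be defined on test functions in $L^2_\rho$. By (ii), the closure of the operator in $L^2_\rho$, whenever it exists, has no eigenvalues either.

For the leading coefficients considered in \cite{D06}, the norm of $L^2_\rho$ is equivalent to that of $L^2$, and every $V\in L^2(K)$ is allowed. This includes the singularities $|x|^{-1}|\ln|x||^{-\beta}$, $1/2<\beta<1$, which are not relatively bounded at all.

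The next theorem shows that $L^1$ in \eqref{cond} cannot be replaced by weak $L^1$. For (ii), any divergence of the integral, however slow, leaves room for a counterexample.

\begin{theorem}\label{sharp}
{\rm(a)} Let $\phi:(0,1]\to[1,\infty)$ be nonincreasing, with $\int_0^1\phi=\infty$. There are bounded $6\Z^2$-periodic $h$ and $V$ for which {\rm(ii)} fails, and such that $\det h\ge1/\phi(2-|x|)$ for $1<|x|<2$ and $h=I$ in the rest of $[-3,3)^2$. If $\phi(t)=1/t$, then {\rm(i)} fails as well.

{\rm(b)} Assertion {\rm(i)} fails for an operator with $\det h=1$, $h\in L^{2,\infty}(K)$ and $V\in L^\infty$. It also fails for an operator with $h=I$ and $V=V^*\in L^{2,\infty}(K)$.
\end{theorem}

One restriction remains in \eqref{op}: the matrices $I$ and $\sigma_3$ do not occur in the leading part. To remove it, we consider
\begin{equation}\label{gen}
A_1D_1+A_2D_2+V,\qquad V\in L^2(K).
\end{equation}
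We call $A_1,A_2$ an \emph{admissible pair} if they are bounded periodic Hermitian $2\times2$ matrix functions and $|\det(\xi_1A_1+\xi_2A_2)|\ge\eps|\xi|^2$ a.e.\ for all $\xi\in\R^2$, with some $\eps>0$. Then $A_1^{-1}A_2$ has eigenvalues $\tau$ and $\bar\tau$, $\im\tau>0$. Eigenfunctions of \eqref{gen} are understood to lie in $H^1(\R^2;\C^2)$. The Bessel potential spaces are denoted by $H^{s,p}$.

\begin{theorem}\label{frame}
Let $A_1,A_2$ be an admissible pair. Suppose that there is a matrix function $U$, periodic with respect to a common period lattice of $A_1,A_2,V$, such that
$$
U,\,U^{-1}\in L^\infty\cap H^{1/2,4}_{\rm loc},\qquad U^{-1}A_1^{-1}A_2U=\diag(\tau,\bar\tau).
$$
Then the operator \eqref{gen} has no eigenvalues.
\end{theorem}

No smoothness of $A_1$ or $\tau$ is assumed here. The operators of \cite{D06} correspond to $U=I$. If regularity is imposed on the coefficients themselves, the answer is complete in the Sobolev scale, endpoints included.

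\begin{theorem}\label{scale}
Let $s>0$ and $1<p<\infty$. If $s\ge1/2$ and $sp\ge2$, then \eqref{gen} has no eigenvalues for any admissible pair in $H^{s,p}_{\rm loc}$. For all other $(s,p)$ there are an admissible pair in $H^{s,p}_{\rm loc}$ and a bounded periodic $V$ such that \eqref{gen} has an eigenvalue. For $s<1/2$, the operator can be chosen selfadjoint on $H^1(\R^2;\C^2)$, with an eigenfunction in $C_0^\infty$.
\end{theorem}

These results do not decide the case of admissible pairs in the H\"older class $C^{1/2}$.

For $h=I$, absolute continuity of the spectrum with electric and magnetic potentials in $L^q(K)$, $q>2$, was proved by Danilov \cite{D99} and by Birman and Suslina \cite{BS}. Lapin \cite{L} extended it to Zygmund classes. Smooth variable $h$ were treated by Morame \cite{Mo}. For variable $h$ we know of no result stronger than \cite{D06}, where further references can be found. In connection with the Willmore problem, Schmidt \cite{Sch} constructed the complex Fermi curve for $h=I$ and square integrable $V=V^{(0)}I+V^{(3)}\sigma_3$; see also \cite[\S4.3]{Ta}.

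Several of our tools come from earlier work. We use the complex quasimomenta of Thomas \cite{Th}. The shift of one spinor component by a large dual lattice vector appears in \cite{Sch,Ta}, and a related oscillating factor is used in \cite{D06}. Averaging over the large parameter, to handle distributional potentials, is an idea of Haberman and Tataru \cite{HT}. Shargorodsky and Sobolev \cite{SS} applied quasiconformal maps to periodic problems. That integrable dilatation bounds the energy of the inverse map was exploited by Iwaniec and \v Sver\'ak \cite{IS}. The example for $s<1/2$ follows the scheme of successive frequency changes due to Pli\'s \cite{P} and Miller \cite{Mi}. Filonov \cite{F} used this scheme to obtain a compactly supported eigenfunction for a second order operator; for first order inequalities see Rosay \cite{R}. The second example in Theorem~\ref{sharp}(b) is a variant of the known zero modes of periodic Aharonov--Bohm fluxes \cite{GS}.

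\section{Notation and the main statements}

Until \S7 we take the period lattice to be $\Z^2$ and $K=[0,1)^2$; this is achieved by an orientation preserving linear change of variables. We identify $\R^2$ with $\C$ and put $\partial=\frac12(\partial_1-i\partial_2)$, $\bar\partial=\frac12(\partial_1+i\partial_2)$. For $k\in\R^2$, let $H^1_k$ consist of the functions $\varphi\in H^1_{\rm loc}(\R^2;\C^2)$ with $\varphi(x+\gamma)=e^{ik\cdot\gamma}\varphi(x)$ for all $\gamma\in\Z^2$.

\begin{theorem}\label{fiber}
Suppose that $\det h=1$ a.e.\ and $h,V\in L^2(K)$. There is a continuous nondecreasing function $\omega$ with $\omega(0)=0$, and for a.e.\ $k\in\R^2$ there is a constant $C(k)$, such that
\begin{equation}\label{weak}
\meas\{x\in K:|\varphi(x)|>t\}\le\omega\bigl(C(k)\,t^{-2}\|(\D+V)\varphi\|^2_{L^2(K)}\bigr)
\end{equation}
for all $t>0$ and all $\varphi\in H^1_k$ with $(\D+V)\varphi\in L^2(K)$.
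\end{theorem}

\begin{proof}[Deduction of Theorem \ref{main}]
Replace $h$ by $\rho^{1/2}h$ and $V$ by $\rho^{1/2}(V-\lambda)$. By \eqref{cond}, the new operator, again written $\D+V$, satisfies the hypotheses of Theorem~\ref{fiber}. The Gelfand transform
$$
\varphi\mapsto\varphi^k(x)=\sum_{\gamma\in\Z^2}e^{-ik\cdot\gamma}\varphi(x+\gamma),\qquad k\in2\pi K,
$$
is an isometry, up to a constant factor, for the $L^2$ norm with any periodic weight. If $\varphi\in H^1(\R^2;\C^2)$, then $\varphi^k\in H^1_k$ and $\nabla\varphi^k=(\nabla\varphi)^k$ for a.e.\ $k$. For fixed $x$ the transform is a Fourier series in $k$, so it commutes with multiplication by every measurable periodic function. Hence it commutes with $\D+V$.

In case (i), estimate \eqref{weak} gives $\psi^k=0$ for a.e.\ $k$. In case (ii), pass to a subsequence such that, for a.e.\ $k$, we have $(\D+V)\varphi_j^k\to0$ in $L^2(K)$ and $\varphi_j^k\to\psi^k$ a.e. By \eqref{weak}, $\varphi_j^k\to0$ in measure on $K$, and again $\psi^k=0$. Thus $\psi=0$.
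\end{proof}

For a lattice $\Lambda\subset\R^2$, let $\T=\R^2/\Lambda$. The characters of $\T$ are $e_n(x)=e^{in\cdot x}$, $n\in\Lambda^*$. The norm in $H^{s,p}(\T)$ is $\|f\|_{s,p}=\|(1-\Delta)^{s/2}f\|_{p}$, and $H^s=H^{s,2}$. Put $\CR=\diag(\bar\partial,\partial)$ and, for $k\in\C^2$,
$$
\CR(k)=e^{-ik\cdot x}\,\CR\,e^{ik\cdot x}=\diag(\bar\partial+\kappa_+,\ \partial+\kappa_-),\qquad\kappa_\pm=\tfrac i2(k_1\pm ik_2).
$$

\begin{theorem}\label{model}
Let $Q$ be a $2\times2$ matrix with entries in $H^{-1/2,4}(\T)$, a space that contains $L^2(\T)$. Then
$$
\CR(k)+Q:H^{1/2}(\T;\C^2)\to H^{-1/2}(\T;\C^2)
$$
is boundedly invertible for a.e.\ $k\in\R^2$.
\end{theorem}

Under the hypotheses of Theorem~\ref{fiber}, isothermal coordinates need not exist. In \S2 we construct them for truncated coefficients, with bounds independent of the truncation. In \S3 we pass to the limit in the transformed equation and derive Theorem~\ref{fiber} from Theorem~\ref{model}. The latter is proved in \S5, after the preparations of \S4, where multiplication by $Q$ is also defined. General Hermitian coefficients are treated in \S6, and the examples are in \S7.

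\section{The operators $d_\pm$ and isothermal coordinates}

Let $\det h=1$. With $h_j=h_{j1}+ih_{j2}$ we have $\im(\bar h_1h_2)=1$ and
$$
\D=\begin{pmatrix}0&d_-\\ d_+&0\end{pmatrix},\qquad d_+=h_1D_1+h_2D_2,\qquad d_-=\bar h_1D_1+\bar h_2D_2 .
$$
Note that $\overline{d_+u}=-d_-\bar u$. Expanding the squares gives the pointwise identity
\begin{equation}\label{jac}
|d_-u|^2-|d_+u|^2=4J_u,\qquad J_u=\im(\overline{\partial_1u}\,\partial_2u),\qquad|J_u|\le\tfrac12|\nabla u|^2 .
\end{equation}
The Jacobian $J_u$ does not involve $h$.

We use the following facts from \cite[Chapters 3 and 5]{AIM}. A Beltrami equation $\bar\partial F=\mu\,\partial F$ with $\|\mu\|_\infty<1$ has a quasiconformal solution $F:\C\to\C$, unique up to $F\mapsto aF+b$. The inverse map is quasiconformal. Such maps preserve null sets and the class $H^1_{\rm loc}$, have positive Jacobian a.e., and obey the chain rule and the change of variables formula.

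\begin{lemma}\label{iso}
Let $h$ be bounded and $\det h=1$. There are a quasiconformal map $F$ and a real linear map $\beta$ with $\det\beta=1$ such that $d_+F=0$ and $F(x+\gamma)=F(x)+\beta\gamma$ for $\gamma\in\Z^2$. If $G=F^{-1}$ and $u\in H^1_{\rm loc}$, then
\begin{equation}\label{chain}
\bar\partial(u\circ G)=\frac{d_+u}{d_+\bar F}\circ G,\qquad\partial(u\circ G)=\frac{d_-u}{d_-F}\circ G,
\end{equation}
where $|d_+\bar F|^2=|d_-F|^2=4J_F$. Moreover, $\int_{\beta K}|\nabla G|^2=\int_K|h|^2$.
\end{lemma}

\begin{proof}
We have $id_+=(h_1-ih_2)\bar\partial+(h_1+ih_2)\partial$ and $|h_1-ih_2|^2-|h_1+ih_2|^2=4$. Thus $d_+F=0$ is a Beltrami equation with $\|\mu\|_\infty<1$. By uniqueness, $F(x+\gamma)=a_\gamma F(x)+b_\gamma$. A nonzero translation has no fixed point, so $a_\gamma=1$, and $b_\gamma=\beta\gamma$ with $\beta$ real linear. Since $F-\beta$ is periodic, $\det\beta=\int_KJ_F>0$. We rescale $F$ so that $\det\beta=1$.

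Formulas \eqref{chain} are the chain rule, because $d_+F=d_-\bar F=0$. The moduli of the denominators come from \eqref{jac}. Consequently
\begin{equation}\label{grad}
|\nabla(u\circ G)|^2=\tfrac12\,J_G\cdot\bigl(|d_+u|^2+|d_-u|^2\bigr)\circ G .
\end{equation}
For $u=x_1+ix_2$ the sum in parentheses is $2|h|^2$. Integrating over $F(K)$, which is a fundamental domain for $\beta\Z^2$, gives the last assertion.
\end{proof}

Now let $h\in L^2(K)$ and $\det h=1$. For $n\ge2$ put $E_n=\{|h|\le n\}$, and let $h^{(n)}=h$ on $E_n$ and $h^{(n)}=I$ elsewhere. Then $\det h^{(n)}=1$, and $|h^{(n)}|\le|h|$ because $|h|^2\ge2$. Let $\D^{(n)}$, $d^{(n)}_\pm$, $F_n$, $G_n$, $\beta_n$ correspond to $h^{(n)}$.

\begin{lemma}\label{comp}
The matrices $\beta_n$ and $\beta_n^{-1}$ are bounded. There is a continuous nondecreasing function $\omega$ with $\omega(0)=0$ such that
\begin{equation}\label{ac}
\meas E\le\omega(\meas F_n(E))
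\end{equation}
for all $n$ and all measurable $E\subset K$.
\end{lemma}

\begin{proof}
The mean of the derivative of $G_n$ over the cell $\beta_nK$, which has area one, equals $\beta_n^{-1}$. Hence $|\beta_n|=|\beta_n^{-1}|\le\|h\|_{L^2(K)}$ by Lemma~\ref{iso}. By periodicity, $\nabla G_n$ is then bounded in $L^2$ on every disc.

M\"uller's theorem \cite{Mu} states that, for maps $G\in H^1(\Omega;\R^2)$ with $J_G\ge0$, the integral of $J_G\ln(2+J_G)$ over a compact subset of $\Omega$ is bounded in terms of $\|G\|_{H^1(\Omega)}$ and the two sets. Apply it to the maps $G_n$, less their means, on a large disc. It follows that the periodic functions $J_{G_n}$ are uniformly integrable on the cells $\beta_nK$. Since $\meas E=\int_{F_n(E)}J_{G_n}$ and $F_n(E)$ lies in a fundamental domain, we obtain \eqref{ac}.
\end{proof}

\section{Proof of Theorem \ref{fiber}}

For a column $f=(f_1,f_2)$ put
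$$
P_nf=\Bigl(\frac{f_2}{d^{(n)}_+\bar F_n},\ \frac{f_1}{d^{(n)}_-F_n}\Bigr)\circ G_n ,
$$
and let $P_n$ act on matrices column by column. By Lemma~\ref{iso},
\begin{equation}\label{P}
\CR(\varphi\circ G_n)=P_n\D^{(n)}\varphi,\qquad\|P_nf\|_{L^2(\beta_nK)}=\tfrac12\|f\|_{L^2(K)}
\end{equation}
whenever $\varphi\in H^1_{\rm loc}$ and $|f|$ is periodic.

The matrices $Q_n=P_n(1_{E_n}V)$ are $\beta_n\Z^2$-periodic and bounded in $L^2_{\rm loc}$. Pass to a subsequence such that $\beta_n\to\beta$ and $Q_n\to Q$ weakly in $L^2_{\rm loc}$. Then $\det\beta=1$, and $Q$ is $\beta\Z^2$-periodic. Neither $\beta$ nor $Q$ depends on $k$ or $\varphi$.

Apply Theorem~\ref{model} to $Q$, with the lattice $\beta\Z^2$ and the quasimomentum $(\beta^T)^{-1}k$. For a.e.\ $k$ it gives a constant $C(k)$ such that
\begin{equation}\label{apr}
\|w\|^2_{L^2(\beta K)}\le C(k)\,\|(\CR+Q)w\|^2_{L^2(\beta K)}
\end{equation}
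for all $w\in H^{1/2}_{\rm loc}$ with $w(y+\beta\gamma)=e^{ik\cdot\gamma}w(y)$ and $(\CR+Q)w\in L^2_{\rm loc}$. Fix such a $k$.

Let $\varphi\in H^1_k$ and $f=(\D+V)\varphi\in L^2(K)$. Put $w_n=\varphi\circ G_n\in H^1_{\rm loc}$. We have
$$
\D^{(n)}\varphi=1_{E_n}(f-V\varphi)+r_n,\qquad|r_n|\le\sqrt2\,(1-1_{E_n})|\nabla\varphi| ,
$$
and $r_n\to0$ in $L^2(K)$. By \eqref{P},
\begin{equation}\label{eqn}
(\CR+Q_n)w_n=g_n,\qquad\limsup_{n\to\infty}\|g_n\|_{L^2(\beta_nK)}\le\|f\|_{L^2(K)},
\end{equation}
where $g_n=P_n(1_{E_n}f+r_n)$.

We need bounds for $w_n$. As $V\varphi$ need not be square integrable, we first estimate a logarithm. Write $\langle v\rangle=(1+|v|^2)^{1/2}$ and
$$
\Phi=|f|+|V|+\sqrt2\,|\nabla\varphi|\in L^2(K).
$$
For both components $\varphi_1,\varphi_2$ of $\varphi$ and both signs,
$$
|d^{(n)}_\pm\varphi_l|\le\Phi\,\langle\varphi\rangle .
$$
Off $E_n$ this is clear. On $E_n$, the functions $d_+\varphi_1$ and $d_-\varphi_2$ are the components of $f-V\varphi$, and the other two are estimated by \eqref{jac}. Now \eqref{grad} yields
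\begin{equation}\label{log}
|\nabla w_n|\le\Phi_n\langle w_n\rangle,\qquad\Phi_n=(2J_{G_n})^{1/2}\,\Phi\circ G_n ,
\end{equation}
and $\Phi_n$ is bounded in $L^2_{\rm loc}$. So the periodic functions $\ell_n=\ln\langle w_n\rangle\ge0$ have gradients bounded in $L^2_{\rm loc}$.

Choose $M$ such that $\ln\langle\varphi\rangle\le M$ on a subset of $K$ of measure $1/2$. By \eqref{ac}, $\ell_n\le M$ on a subset of $\beta_nK$ whose measure is bounded below independently of $n$. The Poincar\'e inequality shows that $\ell_n$ is bounded in $H^1_{\rm loc}$. By Trudinger's inequality, $\langle w_n\rangle=e^{\ell_n}$ is bounded in $L^4_{\rm loc}$. Returning to \eqref{log}, we see that $w_n$ is bounded in $W^{1,4/3}_{\rm loc}$.

Along a further subsequence, $w_n\to w$ weakly in $W^{1,4/3}_{\rm loc}$ and strongly in $L^2_{\rm loc}$, and $g_n\to g$ weakly in $L^2_{\rm loc}$. Then $Q_nw_n\to Qw$ in the sense of distributions. From \eqref{eqn} we get
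$$
(\CR+Q)w=g,\qquad\|g\|_{L^2(\beta K)}\le\|f\|_{L^2(K)} .
$$
Also $w\in W^{1,4/3}_{\rm loc}\subset H^{1/2}_{\rm loc}$ and $w(y+\beta\gamma)=e^{ik\cdot\gamma}w(y)$. Hence \eqref{apr} applies, and
$$
\lim_{n\to\infty}\|w_n\|^2_{L^2(\beta_nK)}=\|w\|^2_{L^2(\beta K)}\le C(k)\|f\|^2_{L^2(K)} .
$$
For $E=\{x\in K:|\varphi(x)|>t\}$, Chebyshev's inequality and \eqref{ac} give
$$
\meas E\le\omega\bigl(t^{-2}\|w_n\|^2_{L^2(\beta_nK)}\bigr).
$$
Letting $n\to\infty$ proves \eqref{weak}. \qed

\section{Auxiliary statements}

In this section and the next, all spaces are taken on $\T$. Put
$$
X=H^{1/2,4},\qquad Y=H^{-1/2,4}=(H^{1/2,4/3})^* .
$$
We use Littlewood--Paley theory, with dyadic blocks $\Delta_j$, and the embeddings $H^{1/2}\subset L^4$, $H^{1/2,4/3}\subset L^2$, $X\subset{\rm VMO}$; see \cite{Tr}. We also need two results which pass from $\R^2$ to $\T$ by a partition of unity. The first is the Kato--Ponce inequality (see \cite{GO}):
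$$
\|uv\|_{1/2,r}\le C\bigl(\|u\|_{1/2,p_1}\|v\|_{q_1}+\|u\|_{q_2}\|v\|_{1/2,p_2}\bigr),\qquad\frac1r=\frac1{p_i}+\frac1{q_i},
$$
for $1<r,p_i<\infty$ and $1<q_i\le\infty$. The second is Stein's characterization \cite{St}: for $2\le p<\infty$,
\begin{equation}\label{stein}
\|f\|_{1/2,p}\asymp\|f\|_p+\|\mathcal Sf\|_p,\qquad(\mathcal Sf(x))^2=\int_{\R^2}\frac{|f(x+y)-f(x)|^2}{|y|^3}\,dy .
\end{equation}
The Kato--Ponce inequality and the embeddings imply
\begin{align}
\|uv\|_{1/2,4/3}&\le C\|u\|_{1/2,2}\|v\|_{1/2,2},\label{p1}\\
\|gu\|_{1/2,r}&\le C(\|g\|_\infty+\|g\|_X)\|u\|_{1/2,r},\qquad r=4/3,\ 2.\label{p2}
\end{align}

For $b\in Y$ and $u\in H^{1/2}$, define $bu$ by $\langle bu,v\rangle=\langle b,uv\rangle$. By \eqref{p1}, this is an operator $H^{1/2}\to H^{-1/2}$ of norm at most $C\|b\|_Y$. It is compact, because smooth functions are dense in $Y$. For $b\in L^2\subset Y$ it is the pointwise product.

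If $g\in X\cap L^\infty$, then \eqref{p2} and duality give $gb\in Y$ and $(gb)u=b(gu)$. Moreover,
\begin{equation}\label{leib}
\partial_j(gu)=g\,\partial_ju+(\partial_jg)u,\qquad u\in H^1,
\end{equation}
since this holds for smooth $u$ and both sides are continuous from $H^1$ to $H^{-1/2}$.

\begin{lemma}\label{scalar}
For every $a\in Y$ there is $\kappa\in\C$ such that $\bar\partial+\kappa+a:H^{1/2}\to H^{-1/2}$ is invertible. The same is true with $\partial$ in place of $\bar\partial$.
\end{lemma}

\begin{proof}
Write $a=a_0+\bar\partial f$ with $a_0\in\C$ and $f\in X$. Choose $\kappa$ so that the Fourier multiplier $\bar\partial+\kappa+a_0$ is invertible. Our operator is a compact perturbation of it, so it suffices to prove injectivity.

Take smooth $f_m\to f$ in $X$. For large $m_0$ and $m\ge m_0$, the function $f_m-f_{m_0}$ has small mean and small BMO norm. By the John--Nirenberg inequality, $e^{f_m}$ is bounded in every $L^q$, $q<\infty$, and so converges to $e^f$ in these spaces. From $|e^\xi-e^\eta|\le|\xi-\eta|(|e^\xi|+|e^\eta|)$ we get
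$$
\|\mathcal Se^{f_m}\|_2\le2\|e^{f_m}\mathcal Sf_m\|_2\le2\|e^{f_m}\|_4\|\mathcal Sf_m\|_4 .
$$
By \eqref{stein}, $e^{f_m}$ is bounded in $H^{1/2}$.

If $(\bar\partial+\kappa+a)u=0$, then for smooth $v$
$$
\langle(\bar\partial+\kappa+a_0)(e^{f_m}u),v\rangle=\langle\bar\partial(f_m-f),\,e^{f_m}uv\rangle\to0
$$
by \eqref{p1}. Thus $(\bar\partial+\kappa+a_0)(e^fu)=0$, and $u=0$. The second assertion follows by complex conjugation.
\end{proof}

\begin{lemma}\label{mod}
If $f\in H^{-1/2,4}(\T;\C^2)$, then $\inf_{n\in\Lambda^*}\|e_nf\|_Y=0$.
\end{lemma}

\begin{proof}
We first show that, for $g\in L^4$ and $R\ge2$,
\begin{equation}\label{avg}
\sum_{|n|\le R}\|e_ng\|_Y^4\le C\,(\ln R)\,\|g\|_4^4 .
\end{equation}
Let $|y|$ be the distance from $y$ to $0$ in $\T$. The kernel $\mathcal K$ of $(1-\Delta)^{-1/4}$ satisfies $|\mathcal K(y)|\le C|y|^{-3/2}$. Its restriction to $|y|\le1/R$ has $L^1$ norm $O(R^{-1/2})$. The sum has $O(R^2)$ terms, so this part contributes $O(\|g\|_4^4)$.

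Let $\mathcal K'$ be the rest of the kernel. We use Paley's inequality for Fourier coefficients,
$$
\sum_n|\hat v(n)|^4\le C\int_\T|v(y)|^4|y|^4\,dy .
$$
It follows from the Hausdorff--Young bound $L^{4/3,4}\to\ell^4$ and the inclusion $|y|^{-1}\in L^{2,\infty}$. Up to a factor of constant modulus, $\mathcal K'*(e_ng)(x)$ is the $n$th Fourier coefficient of $y\mapsto\mathcal K'(y)g(x-y)$. Applying the inequality and integrating in $x$, we obtain
$$
\sum_n\|\mathcal K'*(e_ng)\|_4^4\le C\|g\|_4^4\int_{y\in\T,\ |y|>1/R}|y|^{-2}dy .
$$
This proves \eqref{avg}.

Let $S_j$ be the Fourier multiplier $\chi(2^{-j}\xi)$, where $\chi\in C_0^\infty$ and $\chi=1$ for $|\xi|\le3$. Put $\eta_j=2^{-j/2}\|S_jf\|_4$. We have
$$
\sum_i\bigl(2^{-i/2}\|\Delta_if\|_4\bigr)^4\le\Bigl\|\Bigl(\sum_i2^{-i}|\Delta_if|^2\Bigr)^{1/2}\Bigr\|_4^4\le C\|f\|_Y^4 .
$$
Young's inequality for sequences gives $\sum_j\eta_j^4<\infty$, and therefore $\liminf j\eta_j^4=0$. By \eqref{avg} with $R=2^j$, there is $n_j\in\Lambda^*$ such that
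$$
|n_j|\le2^j,\qquad\|e_{n_j}S_jf\|_Y^4\le Cj\eta_j^4 .
$$
Finally, the symbol $\langle\xi\rangle^{1/2}\langle\xi+n_j\rangle^{-1/2}$ satisfies Mikhlin's conditions in the region $|\xi|\ge2^{j+1}$, uniformly in $j$. Hence
$$
\|e_{n_j}(f-S_jf)\|_Y\le C\|f-S_jf\|_Y\to0 .
$$
The last two estimates prove the lemma.
\end{proof}

\section{Proof of Theorem \ref{model}}

The operators $\CR(k)+Q$, $k\in\C^2$, form an analytic family of compact perturbations of one invertible operator. Suppose that one of them is invertible. By the analytic Fredholm theorem (see \cite[Chapter 1]{K}), the exceptional $k$ then form a proper analytic subset of $\C^2$, and such a set meets $\R^2$ in a set of measure zero. So it suffices to find one such $k$.

Let $Q=\bigl(\begin{smallmatrix}a&b\\ c&d\end{smallmatrix}\bigr)$. By Lemma~\ref{scalar}, there are $\kappa,\kappa'\in\C$ for which
$$
\mathcal T=\diag(\bar\partial+\kappa+a,\ \partial+\kappa'+d)
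$$
is invertible. Given $n\in\Lambda^*$, define $k\in\C^2$ by $\kappa_+=\kappa$ and $\kappa_-=\kappa'-\frac i2(n_1-in_2)$. Then
$$
\begin{pmatrix}1&0\\0&e_{-n}\end{pmatrix}(\CR(k)+Q)\begin{pmatrix}1&0\\0&e_n\end{pmatrix}
=\mathcal T+\begin{pmatrix}0&e_nb\\ e_{-n}c&0\end{pmatrix}.
$$
Apply Lemma~\ref{mod} to $f=(b,\bar c)$. For a suitable $n$, the last term has norm less than $\|\mathcal T^{-1}\|^{-1}$ as an operator $H^{1/2}\to H^{-1/2}$. For this $n$, the operator $\CR(k)+Q$ is invertible. \qed

\medskip
The proof of Theorem~\ref{main} is now complete.

\section{General Hermitian coefficients}

\begin{proof}[Proof of Theorem \ref{frame}]
We may assume that the eigenvalue is zero. By the Gelfand transform, it suffices to show that for a.e.\ $k$ the operator annihilates no nonzero $\psi\in H^1_k$.

Since $\det(\xi_1A_1+\xi_2A_2)=|\xi_1+\tau\xi_2|^2\det A_1$, the functions $A_1^{-1}$, $\tau$ and $1/\im\tau$ are bounded. Put $h_1=(\im\tau)^{-1/2}$ and $h_2=\tau h_1$. Then $h$ is bounded and $\det h=1$. Let $Z_1,Z_2$ be the rows of $Z=U^{-1}$. Multiplying the equation by $h_1ZA_1^{-1}$, we obtain
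$$
Z_1d_+\psi+W_1\psi=0,\qquad Z_2d_-\psi+W_2\psi=0,
$$
with periodic rows $W_1,W_2\in L^2(K)$.

Take $G$ and $\beta$ from Lemma~\ref{iso}, and let a tilde denote composition with $G$. By \eqref{chain},
$$
\tilde Z_1\bar\partial\tilde\psi+W_1'\tilde\psi=0,\qquad\tilde Z_2\partial\tilde\psi+W_2'\tilde\psi=0,
$$
where $W_1',W_2'\in L^2(\T)$ and $\T=\R^2/\beta\Z^2$. Composition with a quasiconformal map of the plane is bounded on the homogeneous space $\dot F^{1/2}_{4,2}=\dot H^{1/2,4}$ \cite[Theorem 1.1]{KYZ}. Applying this after multiplication by a cutoff, we find that $\tilde U,\tilde Z\in X\cap L^\infty$.

By \eqref{p2} and \eqref{leib}, the quasiperiodic function $w=\tilde Z\tilde\psi$ belongs to $H^{1/2}_{\rm loc}$ and satisfies
$$
(\CR+Q)w=0,\qquad Q=\begin{pmatrix}W_1'-\bar\partial\tilde Z_1\\ W_2'-\partial\tilde Z_2\end{pmatrix}\tilde U .
$$
The entries of $Q$ lie in $Y$ and do not depend on $k$. Theorem~\ref{model} gives $w=0$ for a.e.\ $k$.
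\end{proof}

\begin{lemma}\label{lift}
For every admissible pair in $H^{1/2,4}_{\rm loc}$ there is a $2\Z^2$-periodic matrix function $U$ as in Theorem~\ref{frame}.
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the open set of pairs of Hermitian matrices with $\det(\xi_1A_1+\xi_2A_2)\ne0$ for real $\xi\ne0$. For such a pair, let $v_+,v_-$ be eigenvectors of $A_1^{-1}A_2$ for $\tau,\bar\tau$. The equality $v_+^*A_2v_+=\tau v_+^*A_1v_+$ forces $v_+^*A_1v_+=0$. As $A_1v_+\neq0$, it follows that $v_-^*A_1v_+\ne0$. The conditions
$$
|v_+|=1,\qquad\det(v_+,v_-)=1,\qquad v_-^*A_1v_+>0
$$
therefore determine $U=(v_+,v_-)$ up to sign, and locally $U$ is a smooth function on $\mathcal E$.

Let $A(x,t)$ be the Poisson extension of $A=(A_1,A_2)$ to $t>0$. Since $A\in{\rm VMO}$, its distance from the essential range of $A$ tends to zero uniformly as $t\to0$. So it stays in a compact subset of $\mathcal E$ for $0<t\le t_0$. This layer is simply connected, and we can choose a smooth branch $U(x,t)$ on it. The branch is bounded and satisfies $|\nabla_{x,t}U|\le C|\nabla_{x,t}A|$. A shift by $\gamma\in\Z^2$ can only change its sign, so it is $2\Z^2$-periodic.

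By the Littlewood--Paley description of $H^{1/2,4}$ through harmonic extensions \cite{Tr},
$$
g(x)=\Bigl(\int_0^{t_0}|\nabla_{x,t}U|^2dt\Bigr)^{1/2}\in L^4_{\rm loc}.
$$
In particular $U(x)=\lim_{t\to0}U(x,t)$ exists a.e., and it diagonalizes $A_1^{-1}A_2$. For $2^{-j}\le t_0$ put
$$
U_j=2^j\int_0^{2^{-j}}U(\cdot,t)\,dt,\qquad a_j=\int_0^{2^{-j}}|\nabla_{x,t}U|\,dt .
$$
Then $|U-U_j|+2^{-j}|\nabla U_j|\le2a_j$. Hence $|\Delta_jU|\le C\mathsf Ma_j$, where $\mathsf M$ is the maximal operator. Hardy's inequality gives $\sum_j2^ja_j^2\le Cg^2$. By the Fefferman--Stein vector maximal inequality, $(\sum_j2^j|\Delta_jU|^2)^{1/2}\in L^4_{\rm loc}$, that is, $U\in H^{1/2,4}_{\rm loc}$. The same holds for $U^{-1}$, since $\det U=1$.
\end{proof}

The Gagliardo--Nirenberg embedding $L^\infty\cap H^{s,p}\subset H^{\theta s,p/\theta}$ holds for $0<\theta\le1$ (see \cite{BM}). If $s\ge1/2$ and $sp\ge2$, the choice $\theta=1/(2s)$ puts the coefficients in $H^{1/2,4}_{\rm loc}$. Lemma~\ref{lift} and Theorem~\ref{frame} then prove the first assertion of Theorem~\ref{scale}.

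\section{Operators with eigenvalues}

Let $\D_0=\sigma_1D_1+\sigma_2D_2$, so that $\D_0(u,v)=-2i(\partial v,\bar\partial u)$, and let $z=x_1+ix_2$.

\begin{lemma}\label{cap}
For each integer $N\ge1$ there are a smooth Hermitian $Q$ and a smooth solution of $(\D_0+Q)\psi=0$ such that $Q=0$ and $\psi=(z^{-N},0)$ for $|z|^2\ge1/2$.
\end{lemma}

\begin{proof}
Let $a>0$ and $\chi$ be smooth real functions of $t=|z|^2\geq0$, with $a=t^{-N}$ for $t\ge1/4$, $\chi=1$ for $t\le1/4$, and $\chi=0$ for $t\ge1/2$. Take
$$
\psi=(\bar z^Na,\ i\bar z^{N-1}\chi),\qquad Q=\diag\bigl(-2\chi'/a,\ 2(Na+ta')\bigr).
$$
The equation holds because $\chi=1$ wherever $Na+ta'\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
(a) In the disc $|x|\le1$ take $h=I$, and take $V=Q$ and $\psi$ from Lemma~\ref{cap} with $N=1$. For $z=re^{i\theta}$, $1<r<2$, put $V=0$ and
$$
s(r)=\int_1^r\phi(2-t)\,dt,\qquad d_\pm=-i(\partial_s\pm i\partial_\theta),\qquad\psi=(e^{-s-i\theta},0).
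$$
In this annulus $h$ is bounded, $\det h=r/\phi(2-r)$, and $\rho\,dx=ds\,d\theta$. The variable $s$ runs over $(0,\infty)$. In the rest of the cell let $h=I$ and $V=0$, and put $\psi=0$ for $|x|\ge2$.

Then $\psi\in L^2_\rho$ and $(\D+V)\psi=0$ a.e. Cutting $\psi$ off between $s=j$ and $s=j+1$ gives compactly supported Lipschitz functions $\varphi_j$. Both $\varphi_j-\psi$ and $(\D+V)\varphi_j$ have norm $O(e^{-j})$ in $L^2_\rho$, so (ii) fails. If $\phi(t)=1/t$, then $e^{-s}=2-r$, and $\psi$ itself is Lipschitz.

(b) For the first example, multiply the last operator by $\rho^{1/2}$. For the second, put
$$
g=e^{-\pi x_2^2-\pi z^2/2},\qquad\vartheta(x)=\sum_{n\in\Z}e^{-\pi(x_2-n)^2+2\pi inx_1}.
$$
Then $|g|=e^{-\pi|x|^2/2}$. The function $e^{\pi x_2^2}\vartheta$ is a Jacobi theta function of $\bar z$. Its zeros are simple and form the set $\Sigma=(\frac12,\frac12)+\Z^2$.

Call a function $\zeta$ \emph{twisted} if it is $1$-periodic in $x_1$ and $\zeta(x_1,x_2+1)=e^{2\pi ix_1}\zeta(x)$. The function $\vartheta$ is twisted. We have
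$$
\bar\partial(g\zeta)=g\,L\zeta,\qquad L=\bar\partial-i\pi x_2,
$$
and $L$ maps twisted functions to twisted functions. Hence $a=2iL\vartheta/\vartheta$ is periodic, and $|a|\le C/\operatorname{dist}(x,\Sigma)$. The Schwartz function $(g\vartheta,0)$ is annihilated by $\D_0+\bigl(\begin{smallmatrix}0&\bar a\\ a&0\end{smallmatrix}\bigr)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{scale} for $sp<2$]
The vector $(\vartheta(x),\vartheta(x_1,x_2+\frac12))$ never vanishes. Normalizing it, we get a smooth twisted unit vector $\zeta$. The unit vector $v_+=\zeta\,\bar\vartheta/|\vartheta|$ is periodic. Complete it to $U=(v_+,v_-)\in SU(2)$, and put $A_j=U\sigma_jU^*$.

This pair is admissible, and $|\partial^\alpha A_j|\le C_\alpha\operatorname{dist}(x,\Sigma)^{-|\alpha|}$. In a dyadic partition around a point of $\Sigma$, the piece at distance $2^{-l}$ has $H^{s,p}$ norm $O(2^{l(s-2/p)})$. So $A_j\in H^{s,p}_{\rm loc}$ if $sp<2$.

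For the Schwartz function $\psi=g\zeta$, the relation $v_-^*\zeta=0$ gives
$$
\sum_jA_jD_j\psi=g\eta,\qquad\eta=-2iU\begin{pmatrix}v_-^*\partial\zeta\\ v_+^*L\zeta\end{pmatrix},
$$
and shows that $\eta$ is twisted and bounded. Thus $V=-\eta\zeta^*$ is bounded and periodic, and the operator \eqref{gen} annihilates $\psi$.
\end{proof}

For $s<1/2$ we begin on a cylinder with coordinates $(\theta,t)$, on which $\D_0=-i\sigma_1\partial_\theta-i\sigma_2\partial_t$. The next lemma converts one decaying mode into a faster one.

\begin{lemma}\label{step}
Let $0<k<l$ belong to $\frac12+\Z$. Put $m=k+l$, $\delta=(l-k)/2$ and $\eps=\delta/(2m)$. Suppose that $\eps$ is sufficiently small and $\delta\eps^2\le1$. On the strip $0\le t\le1/\delta$ there are smooth matrices $Q=Q^*$ and $B$, $2\pi$-periodic in $\theta$, and a smooth $2\pi$-antiperiodic solution of $(\D_0+Q)\psi=0$, with the following properties.

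{\rm1)} Near both edges, $Q=0$ and $B=I$. Near $t=0$ we have $\psi=(e^{ik\theta-kt},0)$, and near $t=1/\delta$ the function $\psi$ is a nonzero multiple of $(0,e^{-il\theta-lt})$.

{\rm2)} With constants independent of $k$ and $l$,
$$
|\partial^\alpha\psi|\le C_\alpha m^{|\alpha|}e^{-mt/2},\qquad|\partial^\alpha(B-I)|\le C_\alpha\eps m^{|\alpha|},\qquad|\D_0B+QB|\le C .
$$
Here $\D_0$ is applied to the columns of $B$. The same statement holds for the passage from $(0,e^{-ik\theta-kt})$ to $(e^{il\theta-lt},0)$.
\end{lemma}

\begin{proof}
Use the variables $s=\delta t\in[0,1]$ and $y=m\theta$, and write $E=e^{2iy}$. The $O$-estimates below hold together with all derivatives in $s$ and $y$. Fix a smooth $\phi:[0,1]\to[0,\pi/2]$ equal to $0$ near $0$ and to $\pi/2$ near $1$. Put
$$
b=\phi'+\sin2\phi,\qquad Q_0=2\delta\,b(s)\cos y\cdot I .
$$
For $\psi=e^{-mt/2}(e^{ik\theta}u,\,e^{-il\theta}v)$ we have
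$$
(\D_0+Q_0)\psi=\delta e^{-mt/2}(-e^{-il\theta}R_2,\ e^{ik\theta}R_1),
$$
where
\begin{align*}
R_1&=u_s-u-\frac i{2\eps}u_y+b(1+E^{-1})v,\\
R_2&=v_s+v+\frac i{2\eps}v_y-b(1+E)u .
\end{align*}

\emph{An approximate solution.} Let $a(0)=1$ and $a'/a=\cos2\phi+\eps b^2$. Then $p=a\cos\phi$ and $q=a\sin\phi$ satisfy
$$
p'=p-bq+\eps b^2p,\qquad q'=-q+bp+\eps b^2q .
$$
Set
\begin{align*}
u&=p+\bigl(\eps bq+\eps^2((bq)'-bq)\bigr)E^{-1}+\eps^2b^2p\,E,\\
v&=q-\bigl(\eps bp+\eps^2((bp)'+bp)\bigr)E+\eps^2b^2q\,E^{-1}.
\end{align*}
Collecting the powers of $E$ shows that $R_1,R_2=O(\eps^2)$. They vanish near the edges, where $b=0$.

\emph{A Hermitian potential.} With $N=e^{iy}u\bar v$, the formulas for $R_1$ and $R_2$ give
$$
\delta^{-1}e^{mt}\im\bigl(\psi^*(\D_0+Q_0)\psi\bigr)=\im N_s-\frac1{2\eps}(\re N_y+\im N)=:\mathcal N(N).
$$
Thus $\mathcal N(N)=O(\eps^2)$. This function changes sign under $y\mapsto y+\pi$, so it has a $y$-primitive with the same property. Let $r$ be $2\eps$ times that primitive. Then $r$ is real, $r=O(\eps^3)$, and $\mathcal N(N+r)=0$.

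Fix a cutoff $\chi(s)$ equal to $1$ where $\phi\le\pi/6$ and to $0$ where $\phi\ge\pi/3$. First add $\chi re^{-iy}/u$ to $\bar v$. Then, using the new $v$, add $(1-\chi)re^{-iy}/\bar v$ to $u$. The denominators are bounded away from zero where they are used. These changes are $O(\eps^3)$, vanish near the edges, and replace $N$ by $N+r$. So $R_1,R_2$ remain $O(\eps^2)$, and now $\eta=-(\D_0+Q_0)\psi$ satisfies $\psi^*\eta\in\R$. The matrix
$$
Q_1=\frac{\eta\psi^*+\psi\eta^*}{|\psi|^2}-\frac{(\psi^*\eta)\,\psi\psi^*}{|\psi|^4}
$$
is Hermitian, $Q_1\psi=\eta$, and $|Q_1|\le C\delta\eps^2$. Take $Q=Q_0+Q_1$.

\emph{The matrix $B$.} Put
$$
B=\exp(-4i\eps b\sin y\,\sigma_1)+8i\eps^2b'\cos y\,\sigma_2 .
$$
We have $\D_0+Q_0=\delta\bigl(-\frac i{2\eps}\sigma_1\partial_y+2b\cos y-i\sigma_2\partial_s\bigr)$. The first two terms together annihilate the exponential. The remaining terms of order $\eps$ add up to $-4\eps b'\sin y\,(\sigma_2\sigma_1+\sigma_1\sigma_2)=0$. Hence $|\D_0B+QB|\le C\delta\eps^2\le C$. The other properties are clear from the formulas.

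For the last assertion, apply to $\psi$ the antiunitary map $(\psi_1,\psi_2)\mapsto(\bar\psi_2,-\bar\psi_1)$. It commutes with $\D_0+Q_0$ and transforms $Q_1$ into a Hermitian matrix of the same norm. The matrix $B$ can be kept.
\end{proof}

\begin{proof}[Proof of Theorem \ref{scale} for $s<1/2$]
Let $\delta_n=\lfloor n\ln^2n\rfloor$, $k_1=1/2$ and $k_{n+1}=k_n+2\delta_n$. For the pair $k_n,k_{n+1}$ the parameters of Lemma~\ref{step} satisfy
$$
m_n\asymp n^2\ln^2n,\qquad\eps_n\asymp1/n,\qquad\delta_n\eps_n^2\to0 .
$$
Fix a large $n_0$. Place the strips with $n\ge n_0$ one after another, alternating the two versions of the lemma and multiplying the solutions by constants so that they match. This defines smooth $\psi,Q,B$ for $0\le t<t_*$, where $t_*=\sum_{n\ge n_0}1/\delta_n<\infty$.

Across the $n$th strip, $|\psi|$ is multiplied by at most $Ce^{-1/(4\eps_n)}$. Hence on that strip every derivative of $B^{-1}\psi$ is $O(e^{-cn^2})$. Also $\eps_nm_n^\alpha\to0$ for $\alpha<1/2$, and $B=I$ near the edges of each strip. So $B$, extended by $I$ to $t\ge t_*$, belongs to $C^\alpha$ for all $\alpha<1/2$. Extend $\psi$ and $Q$ by zero.

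We pass to the plane by $z=e^{t-i\theta}$. Let $\nu=e^{i\pi/4+(i\theta-t)/2}$ and $T=\diag(\nu,\bar\nu)$. Since $\nu^2=d(\theta+it)/dz$, the free operators in the two coordinate systems are related by
$$
\D_0^{\,z}\,T=|\nu|^2\,T\,\D_0^{\,\theta,t}.
$$
On $|z|\ge1$ put
$$
\tilde\psi=T\psi,\qquad\tilde Q=|\nu|^2TQT^{-1},\qquad\tilde B=TBT^{-1}.
$$
These functions are single-valued, $\tilde Q$ is Hermitian, and $(\D_0+\tilde Q)\tilde\psi=0$. The matrix $\D_0\tilde B+\tilde Q\tilde B$, computed off the circle $|z|=e^{t_*}$, is bounded. Near $|z|=1$, the function $\tilde\psi$ is a multiple of $(z^{-N},0)$ with $N=k_{n_0}+\frac12$. Extend $\tilde\psi$ and $\tilde Q$ to the unit disc by Lemma~\ref{cap}, and put $\tilde B=I$ there. Define
$$
A_j=\tilde B^*\sigma_j\tilde B,\qquad V=\tilde B^*(\D_0\tilde B+\tilde Q\tilde B).
$$
Then $V$ is bounded, and \eqref{gen} annihilates the nonzero function $\tilde B^{-1}\tilde\psi\in C_0^\infty$. Outside a disc, $A_j=\sigma_j$ and $V=0$, so the coefficients can be continued periodically from a large square. The $A_j$ belong to $C^\alpha$ for all $\alpha<1/2$, and hence to $H^{s,p}_{\rm loc}$ for all $s<1/2$.

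Off the circle $|z|=e^{t_*}$ and its translates, $V-V^*=-i\sum_j\partial_jA_j$. This identity holds everywhere in the sense of distributions. Indeed, it holds for the smooth coefficients obtained by keeping finitely many strips, and these converge boundedly a.e.\ to $A_j$ and $V$. Thus the operator is symmetric on $H^1$. For large $n_0$ the norms $\|A_j-\sigma_j\|_\infty$ are small. The pair is then admissible, and the operator is selfadjoint on $H^1$ by the Kato--Rellich theorem.
\end{proof}

\end{document}
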